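# Blow-up, Dirac Collapse and Nonuniqueness in the Radial Parabolic-Elliptic Keller–Segel System in Dimensions $n\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial measure-valued solutions of
$$u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu+u$$
in a ball of $\mathbb R^n$, $n\ge3$. Flüchter showed that the minimal solution develops a Dirac mass for a class of strongly concentrated initial data. We construct a maximal solution and prove, for all continuous radial data, that it carries no Dirac mass before the classical blow-up time and a positive one at every later time. The remaining mass then decays at the exact rate $e^{-\mu t}$. The minimal solution collapses as soon as its datum is strictly more concentrated than some datum that blows up. Along any ordered family of data, the solution is unique with at most countably many exceptions. Exceptions do occur: in every dimension $n\ge3$ and for every mass, there are smooth data that blow up and whose minimal solution never forms a Dirac mass. In particular, continuation past blow-up is not unique.

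**Keywords:** chemotaxis, Keller–Segel system, continuation beyond blow-up, Dirac mass, nonuniqueness

**MSC (2020):** 35B44, 35B40 (primary); 35A02, 35C06, 92C17 (secondary)

## 1 Introduction

Cells that move towards a signal of their own production can aggregate so strongly that their density becomes unbounded. The standard model of this process is due to Keller and Segel [14]. We consider its parabolic-elliptic version from [13],
$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\quad 0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}\tag{1.1}
$$
where $\Omega=B_R\subset\mathbb R^n$, $n\ge3$ and $\mu=m/|\Omega|$. Throughout,
$$0\le u_0\in C^0(\overline\Omega)\ \text{ is radially symmetric with }\int_\Omega u_0=m>0. \tag{1.2}$$
There is a unique classical solution up to a time $T_{max}=T_{max}(u_0)\in(0,\infty]$, and $u$ is unbounded if $T_{max}<\infty$.

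For $n\ge3$, blow-up need not concentrate any mass at time $T_{max}$. For the variant with $\mu=0$, there are many backward self-similar solutions [6, 17], and they describe type I blow-up at the origin [7, 12]. The final profile of a radially decreasing solution is at most of order $|x|^{-2}$ [20]; its precise behavior is studied in [1, 7]. Collapsing rings, on the other hand, do concentrate mass [8]. Sire and Chavanis [19] predicted by formal and numerical methods that self-similar blow-up is followed by a Dirac mass which grows like $(t-T_{max})^{n/2-1}$ and then absorbs all the mass.

Flüchter [10] introduced the following framework for the evolution past blow-up. Put
$$\omega_n=n|B_1|,\qquad M=\frac m{\omega_n},\qquad w_0(s)=\int_0^{s^{1/n}}r^{n-1}u_0(r)\,dr .$$

**Definition 1.1.** A *solution* is a family $(u(t))_{t\ge0}$ of nonnegative radial measures such that $w(s,t)=u(t)(B_{s^{1/n}})/\omega_n$ belongs to $C^0((0,R^n]\times[0,\infty))\cap C^{2,1}((0,R^n]\times(0,\infty))$ and satisfies
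$$w_t=n^2s^{2-\frac2n}w_{ss}+nww_s-\mu sw_s,\qquad w(R^n,t)=M,\qquad w(s,0)=w_0(s). \tag{1.3}$$
We also call $w$ a solution. The signal is recovered from $v_r=\frac\mu nr-r^{1-n}w(r^n,t)$. The *Dirac mass* is $\theta(t)=u(t)(\{0\})=\omega_nw(0,t)$, where $w(0,t)=\lim_{s\searrow0}w(s,t)$. A solution is *minimal* (*maximal*) if its function $w$ lies below (above) that of every solution with the same datum.

For data of equal mass, we write $\tilde u_0\succ u_0$ if $\tilde w_0\ge w_0$ and $\tilde w_0\not\equiv w_0$.

We use three results from [10, Proposition 1.3, Lemma 4.4, Proposition 1.4].

- **(F1)** A minimal solution exists. We denote it by $\underline u$, $\underline w$, and its Dirac mass by $\underline\theta$.
- **(F2)** For every solution, $\theta$ is nondecreasing.
- **(F3)** If a solution has $\theta(t_0)>0$, then $\theta$ is strictly increasing on $[t_0,\infty)$ and tends to $m$.

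The main theorem of [10] produces a Dirac mass under the hypothesis
$$w_0(s)\ge \frac{cs^2}{s^{2-\gamma}+\delta}\qquad\text{with }0<\gamma<1-\tfrac2n\text{ and }\delta\text{ sufficiently small}. \tag{1.4}$$
This leaves open whether a Dirac mass forms whenever the classical solution blows up. Our first theorem says that it does, without delay, in the maximal solution.

**Theorem 1.2.** *Let $n\ge3$ and assume (1.2). Then a maximal solution $\overline u$ exists, and all solutions agree with the classical one on $[0,T_{max})$. The Dirac mass of $\overline u$ satisfies*
$$\overline\theta(t)=0\quad\text{for }t<T_{max},\qquad \overline\theta(t)>0\quad\text{for all }t>T_{max}.$$
*Moreover, for every solution with $\theta\not\equiv0$ there is $C>0$ such that*
$$C^{-1}e^{-\mu t}\le m-\theta(t)\le Ce^{-\mu t}\qquad\text{for all large }t. \tag{1.5}$$

The second theorem applies in particular to the minimal solution. Let $r_*=\min\{R/2,\mu^{-1/2}\}$.

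**Theorem 1.3.** *Let $n\ge3$, and let all data below satisfy (1.2) with the same mass $m$.*

(i) *There is $K=K(n)$ such that, if a solution has $u(t_0)(B_r)\ge\omega_nKr^{n-2}$ for one $t_0\ge0$ and one $r\in(0,r_*]$, then $\theta(t_0+r^2)\ge u(t_0)(B_r)/K$.*

(ii) *If $T_{max}(u_0)<\infty$ and $\tilde u_0\succ u_0$, then every solution with datum $\tilde u_0$ has a Dirac mass at some time before $T_{max}(u_0)$.*

(iii) *The set of data with $\underline\theta\not\equiv0$ is open in the uniform topology, and it is a dense subset of the set of data with $T_{max}<\infty$.*

(iv) *Let $(u_0^\lambda)$ be a family with a real parameter and $u_0^{\lambda'}\succ u_0^\lambda$ for $\lambda'>\lambda$. For all but countably many $\lambda$ the solution is unique, so that $\underline\theta(t)>0$ for all $t>T_{max}$.*

The exceptional data in (iii) and (iv) exist.

**Theorem 1.4.** *For all $n\ge3$, $R>0$ and $m>0$ there is a smooth positive $u_0$ satisfying (1.2) such that $T_{max}<\infty$, $\underline\theta\equiv0$, and $\underline u(t)(B_r)\le\mu|B_r|$ for all $r\le R$ and all large $t$. For the same datum, $\overline u(t)\to m\delta_0$ in total variation as $t\to\infty$.*

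**Remarks.**

(i) Evaluating (1.4) at $s=\delta^{1/(2-\gamma)}$ shows that it implies the hypothesis of Theorem 1.3(i) with $t_0=0$ and $r$ small. The new condition concerns a single radius and reaches the scaling-critical exponent $\gamma=1-\frac2n$. Criteria of this type for classical blow-up appear in [5].

(ii) For semilinear heat equations, the analogous questions concern complete blow-up [2, 15], incomplete blow-up [11] and multiple continuation [9]. These works guided Theorems 1.3 and 1.4.

(iii) We do not decide whether the solution is unique whenever $\underline\theta(t)>0$ for all $t>T_{max}$. Nor do we address the continuity of $\theta$, on which [10] has further results.

### 1.1 Strategy and statements for the accumulated density

Write $N=n-2$ and
$$\phi(r,t)=r^{-n}w(r^n,t),\qquad h(r,t)=r^{-N}w(r^n,t).$$
With $x=\log r$ and $g=h_x+Nh\ge0$, equation (1.3) takes the forms
$$\phi_t=\phi_{rr}+\tfrac{n+1}r\phi_r+\big(\phi-\tfrac\mu n\big)(r\phi_r+n\phi), \tag{1.6}$$
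$$r^2h_t=h_{xx}+(N-2+h)h_x+Nh(h-2)-\tfrac\mu nr^2g. \tag{1.7}$$
Before $T_{max}$, (1.6) is a regular parabolic equation on a ball of $\mathbb R^{n+2}$. A bound on $\phi$ gives a bound on $\nabla v$ and therefore excludes blow-up.

If $h$ is unbounded up to the blow-up time, Theorem 1.3(i) yields a Dirac mass. The difficult case is that of bounded $h$. For $\mu=0$, the singular steady state is $h\equiv2$, and the data $h\equiv\mathrm{const}<2$ admit regular self-similar continuations [4]. So it matters how far below $2$ a final profile can lie. The following two propositions meet at the constant
$$\ell=\frac{6N}{3N+4}=\frac{6(n-2)}{3n-2}.$$

**Proposition 1.5.** *Let $T=T_{max}<\infty$, and let $h$ be bounded on $(0,R]\times[0,T]$. Then $\liminf_{r\searrow0}h(r,T)\ge\ell$.*

**Proposition 1.6.** *Let $T=T_{max}<\infty$ and $\liminf_{r\searrow0}h(r,T)\ge\ell$. Then $\overline w(0,T+t)\ge\kappa t^{N/2}$ for all small $t>0$, where $\kappa=\kappa(n)>0$.*

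For Proposition 1.5, a Lyapunov functional constructed by Zelenyak's method [21] shows that all blow-up limits are self-similar (Lemma 5.1). No assumption on monotonicity or on the blow-up rate is needed. A phase plane analysis then bounds the value at infinity of every nontrivial profile from below (Lemma 4.1).

For Proposition 1.6, we obtain the maximal solution by adding a small point mass to the datum and letting it tend to zero. Above the level $\ell$, an expanding subsolution shows that such a seed grows to size $t^{N/2}$, however small it was.

## 2 Comparison principles and the maximal solution

**Lemma 2.1.** *Let $L\le R^n$. Let $w_-$ be a subsolution and $w_+$ a supersolution of the differential equation in (1.3). Assume that both are nonnegative, bounded and continuous on $(0,L]\times[t_0,t_1]$, that they are of class $C^{2,1}$ for $t>t_0$, and that $w_-\le w_+$ for $t=t_0$ and for $s=L$. Then $w_-\le w_+$ in each of the following cases:*

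(a) *$w_-(0,\cdot)=0$ and $\partial_sw_-$ is bounded;*

(b) *$w_+\ge a$ for some constant $a>0$.*

*In case (a), $\partial_s^2w_-$ may jump at finitely many points for each $t$, and the term $nww_s$ may be omitted from the equation.*

*Proof.* Case (a) is contained in [10, Lemma 2.1]. In case (b), put $z=(w_--w_+)_+$ and $\beta=\frac n2(w_-+w_+)\ge\frac{na}2$. By Kato's inequality,
$$z_t\le n^2s^{2-\frac2n}z_{ss}+(\beta z)_s-\mu sz_s$$
in the sense of distributions, and $z=0$ at $s=L$. For $\varphi=1+\frac{4n}as^{1-2/n}$ we have
$$n^2\big(s^{2-\frac2n}\varphi\big)_{ss}-\beta\varphi_s+\mu(s\varphi)_s\le-2Ns^{-\frac2n}+Cs^{1-\frac4n}+C\le C'.$$
Test with $\varphi(s)\chi(ks)$, where $\chi$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The term containing $\beta\chi'$ is nonpositive. The other terms containing derivatives of $\chi$ are $O(k^{-1+2/n})$. Letting $k\to\infty$ gives $\int z(t)\varphi\le C'\int_{t_0}^t\int z\varphi$, so $z=0$. ∎

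Solutions take values in $[0,M]$. Hence parabolic estimates [16] make families of solutions compact away from $s=0$, and we use this without further comment.

**Lemma 2.2.** *For $\varepsilon\in(0,1)$ there is a solution $w^\varepsilon\ge\varepsilon M$ of (1.3) with initial value $(1-\varepsilon)w_0+\varepsilon M$. As $\varepsilon\searrow0$, it decreases to a maximal solution $\overline w$. Every solution coincides with the classical one on $[0,T_{max})$.*

*Proof.* Solve the equation on $(1/k,R^n)$ with boundary values $\varepsilon M$ and $M$, transferring the initial value to this interval by an affine change of $s$. By the maximum principle, these solutions lie in $[\varepsilon M,M]$ and are nondecreasing in $s$. A limit as $k\to\infty$ gives $w^\varepsilon$.

By Lemma 2.1(b), $w^\varepsilon$ is nondecreasing in $\varepsilon$ and dominates every solution with datum $u_0$. Its limit is therefore a maximal solution.

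Let $w$ be the classical solution, so that $nw_s=u$. For $a>0$, the function
$$w+a\exp\int_0^t\|u(\cdot,t')\|_{L^\infty}\,dt' \tag{2.1}$$
is a supersolution. With $a=\varepsilon M$ it dominates $w^\varepsilon$, whence $\overline w\le w$ on $[0,T_{max})$. By Lemma 2.1(a), $w$ lies below every solution. ∎

By continuity, all solutions also agree at $t=T_{max}$ for $s>0$.

## 3 Criteria for collapse and for boundedness

We first show that concentration on one scale suffices for collapse.

**Lemma 3.1.** *There is $K=K(n)$ such that, for every solution, $h(r,t_0)\ge K$ with $r\le r_*$ implies $w(0,t_0+r^2)\ge w(r^n,t_0)/K$.*

*Proof.* Replacing $w$ by $r^{-N}w(r^ns,t_0+r^2t)$, we may assume $r=1$, $t_0=0$, $R\ge2$ and $\mu\le1$. Put $A=w(1,0)$. Since $w_s\ge0$,
$$w_t\ge n^2s^{2-\frac2n}w_{ss}-sw_s .$$
Let $\psi$ solve $\psi_t=\Delta\psi-\frac1ny\cdot\nabla\psi-\psi$ in $B_2\subset\mathbb R^{n+2}$ with zero boundary values. As initial value take a fixed smooth radial bump with values in $[0,2^{-n}]$ and support in $\{1<|y|<2\}$. With $s=|y|^n$, the function $As\psi$ satisfies the last inequality with equality. Lemma 2.1(a) and the strong maximum principle give $c_1=c_1(n)>0$ with
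$$w\ge2c_1As\qquad\text{on }(0,1]\times[\tfrac12,1].$$

For $t\in[\frac12,1)$ set $b=2(1-t)$, $\xi=s/b$ and $f(\xi)=1-(1-\xi)_+^2$. Define $a(t)$ by $a'=-2n^2b^{-2/n}a$ and $a(\frac12)=c_1A$. As $n\ge3$, the function $a$ decreases to a limit $A/K$ with $K=K(n)<\infty$.

Suppose $A\ge K$, so that $a\ge1$. For $w_-=af(\xi)$ and $\xi<1$, the inequality $f\ge\xi$ gives
$$\partial_tw_-+\mu s\partial_sw_-\le a'f+\frac{3a\xi f'}b,\qquad nw_-\partial_sw_-\ge\frac{3a\xi f'}b,\qquad n^2s^{2-\frac2n}\partial_s^2w_-\ge a'f.$$
For $\xi>1$ we have $w_-=a$ and $a'<0$. So $w_-$ is a subsolution, and it lies below $w$ at $t=\frac12$ and at $s=1$. Lemma 2.1(a) yields $w\ge w_-$. Letting $t\nearrow1$, we obtain $w(s,1)\ge A/K$ for all $s>0$. ∎

Together with (F2), this gives the implication
$$\theta(t_1)=0\quad\Longrightarrow\quad h(r,t)<K\ \text{ whenever } r\le r_*\text{ and }t+r^2\le t_1. \tag{3.1}$$

In the other direction we use barriers modelled on the explicit solution in [6]. A direct computation shows that
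$$\frac a{r^2+b(t)}\ \text{ is a supersolution of (1.6) if }\ 0<a\le2,\ b>0,\ b'\le N(2-a). \tag{3.2}$$

**Lemma 3.2.** *Let $T=T_{max}<\infty$ and $0<a<2$. For every small $r>0$ there is $t(r)<T$ with $h(r,t(r))\ge a$. Moreover, $t(r)\to T$ as $r\to0$.*

*Proof.* Take $r_0$ so small that $h(\cdot,0)\le1$ on $(0,r_0]$. If $h(r_0,\cdot)<a$ on $[0,T)$, then (3.2) gives $\phi\le2/(r^2+b)$ on $(0,r_0]\times[0,T)$ for a small constant $b>0$. This excludes blow-up. The last claim holds because $h=O(r^2)$ on compact subintervals of $[0,T)$. ∎

**Lemma 3.3.** *For each $K_1>0$ there is $\varepsilon_0>0$ with the following property. Let $\rho\le R$, $t_0\ge0$ and $t_1=t_0+2\rho^2\le T_{max}$. If $h\le K_1$ on $(0,\rho]\times[t_0,t_1)$ and $h(\rho,\cdot)\le\varepsilon_0$ on $[t_0,t_1)$, then*
$$\phi(r,t)\le\frac1{N(t-t_0-\rho^2)}\qquad\text{for }r\le\rho,\ \ t_0+\rho^2<t<t_1.$$

*Proof.* We may assume $\rho=1$, $t_0=0$ and $K_1\ge1$. Since $g\ge0$, the function $h$ is a subsolution of (1.7) with $\mu=0$.

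For $a\in(0,1)$ put $H(x)=a$ for $x\ge0$. For $x\le0$ put
$$G(x)=Na\exp\Big(x+\frac aN(e^{-Nx}-1)\Big),\qquad e^{Nx}H(x)=a-\int_x^0e^{N\xi}G(\xi)\,d\xi .$$
Then $H\in C^1(\mathbb R)$. For $x<0$ we have $H'+NH=G$ and $G'=(1-ae^{-Nx})G\le(1-H)G$.

Define $x_0<0$ by $ae^{-Nx_0}=nK_1$. By dominated convergence, $a^{-1}\int_{x_0}^0e^{N\xi}G\,d\xi\to\frac N{N+1}$ as $a\to0$. We can therefore fix $a$ such that $e^{Nx}H\ge a/n$ on $[x_0,0]$. Then $H\ge a/n$ on $[x_0,\infty)$ and $H(x_0)\ge K_1$.

The expression $H''+(N-2+H)H'+NH(H-2)$ is negative for $x>0$, and on $(x_0,0)$ it equals $G'+(H-2)G\le-G$. So for small $\kappa\in(0,1)$ it is at most $\frac\kappa2e^{2x}H'$ on $(x_0,\infty)\setminus\{0\}$. With $\lambda(t)=\sqrt{\kappa(1-t)}$, this says that $H(\log(r/\lambda(t)))$ is a supersolution on $e^{x_0}\lambda(t)\le r\le1$.

Monotonicity of $w$ gives $h(r,0)\le\varepsilon_0r^{-N}$. Hence, for small $\varepsilon_0$, the supersolution dominates $h$ on the parabolic boundary. Letting $t\nearrow1$, we obtain $h(\cdot,1)\le a<1$ on $(0,1]$.

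Finally, take $\varepsilon_0<1/n$. Comparison with $1/(r^2+\iota+N(t-1))$ for small $\iota>0$, using (3.2), proves the claim. ∎

## 4 A lower bound for backward self-similar profiles

In this section $h$ is a function of $\sigma>0$. A prime denotes $d/d\sigma$ and a dot denotes $\sigma\,d/d\sigma$. Solutions of (1.7) with $\mu=0$ that depend only on $\sigma=r^2/(T-t)$ satisfy
$$4\ddot h+(2N-4+2h-\sigma)\dot h+Nh(h-2)=0. \tag{4.1}$$

**Lemma 4.1.** *Let $h\not\equiv0$ be a bounded nonnegative solution of (4.1) on $(0,\infty)$ with $g=2\dot h+Nh\ge0$. If $h(\sigma)\to\ell_0$ as $\sigma\to\infty$, then $\ell_0\ge\ell$.*

*Proof.* Suppose $\ell_0<\ell$, and put $\delta_0=2-\ell_0$ and $\delta=2-\ell=\frac8{3N+4}$. We show that $h$ has a high last maximum, and that no admissible solution can climb to it.

**Step 1: Preliminaries.** By uniqueness, $h>0$. From $2\dot g=(2-h+\frac\sigma2)g-\frac N2\sigma h$ we see that $g>0$ and that $ge^{-\sigma/4}/\sigma$ is nonincreasing. As $2(\sigma^{N/2}h)^{\cdot}=\sigma^{N/2}g$, it follows that
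$$Q:=\sigma/h\ \text{ is bounded near }\sigma=0. \tag{4.2}$$
Set
$$P=Q',\qquad E=4\dot P,\qquad \eta=\dot h/h>-N/2,\qquad j=1-\eta=hP.$$
Then (4.1) reads
$$E=N(1-2P)-\eta Q-2\eta(4P-1)=2j(4P-1)-W,\qquad W:=(2n+4-\sigma)P+Q-n. \tag{4.3}$$
We also have $4\dot j=hE+4j\eta$. Differentiating (4.3), and using (4.3) once more, gives
$$4\dot E=-DE+8j\eta(4P-1),\qquad D:=2N+8+2h-16j-\sigma. \tag{4.4}$$

For large $\sigma$ we have $h<2$, and there $\dot h\ge0$ implies $\ddot h>0$. Since $h$ is bounded, $\dot h<0$ for large $\sigma$. Let $(\sigma_0,\infty)$ be the maximal interval on which $\dot h<0$, and put $\Psi=-\dot h$ and $H=h(\sigma_0+)$.

If $\sigma_0>0$, then $\dot h(\sigma_0)=0\ge\ddot h(\sigma_0)$, so $H\ge2$. If $\sigma_0=0$, then $h$ tends to an equilibrium as $\log\sigma\to-\infty$, so $H=2$. In both cases $\Psi\to0$ as $\sigma\searrow\sigma_0$.

On $(\sigma_0,\infty)$ the function $\eta$ is bounded and solves
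$$4\sigma\eta'=(\sigma-2N+4-2h-4\eta)\eta+N(2-h).$$
Variation of constants from infinity gives $\sigma\eta\to-N\delta_0$. In particular, $\ell_0>0$.

**Step 2: Position of the last descent.** We claim that on $(\sigma_0,\infty)$,
$$\sigma\le S(h):=\begin{cases}\dfrac{N\delta h}{h-\ell}&\text{if }N\ge3\text{ and }\ell<h\le2,\\[2mm] \dfrac{N\delta\ell}{h-\ell}&\text{if }N\le2\text{ and }\ell<h\le\frac52.\end{cases} \tag{4.5}$$

Let $N\ge3$. Where $h\le2$, we have $j>1$ and $P>\frac14$, so the last term in (4.4) is negative. If $E\le0$ at such a point, then $E<0$ afterwards, and $|E|$ grows exponentially in $\sigma$ because $D=-\sigma+O(1)$. This contradicts (4.3). Thus $E>0$, which means that $\sigma(1/h)^\cdot$ increases. Its limit is $N\delta_0/\ell_0$, and integration up to infinity gives $\sigma\le N\delta_0h/(h-\ell_0)$.

Let $N\le2$. The function $G=\ddot h+\dot h=O(\sigma)$ satisfies
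$$4\dot G=(\sigma-2N+8-2h)G+\Psi\big(8-4N+2(N-1)h-2\Psi\big).$$
Since $\Psi<Nh/2$, the last term is positive where $h\le\frac52$. The same argument gives $G<0$ there. So $\sigma\Psi$ increases to $N\delta_0\ell_0$, and $\sigma\le N\delta_0\ell_0/(h-\ell_0)$.

In the stated ranges of $h$, both bounds are nondecreasing in $\ell_0\in(0,\ell]$. This proves (4.5).

**Step 3: Height of the last maximum.** As a function of $h\in(\ell_0,H)$, $\Psi$ satisfies
$$4\Psi\Psi_h=(2N-4+2h-\sigma)\Psi+Nh(2-h). \tag{4.6}$$
Suppose that a function $B$ satisfies $B(\ell)=0$, $B>0$ on $(\ell,h_1]$, and
$$\Pi:=(2N-4+2h-S)B+Nh(2-h)-4BB_h>0\qquad\text{on }(\ell,h_1).$$
Since $\Psi(\ell)>0$, (4.5) and (4.6) exclude a first contact of $\Psi$ with $B$ below $h_1$. Hence $H>h_1$ and $\Psi(h_1)\ge B(h_1)$. With $z=h-\ell$, we choose $B$ as follows.

- For $N=1$, take $B=z(0.65-0.2z)$. On $[0,1.6]$ we have $\Pi\ge0.342-1.395z+1.917z^2-0.72z^3>0$. So $\Psi(\frac67+1.6)\ge0.528$.
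- For $N=2$, take $B=z(0.8-0.3z)$. On $[0,0.9]$ we have $\Pi=0.384-0.864z+1.76z^2-1.32z^3>0$. So $\Psi(2.1)\ge0.477$.
- For $N\ge3$, take $B=c\delta\zeta(2-\zeta)$ with $\zeta=z/\delta$ and $c=0.48$. Since $N\ell\ge\frac{54}{13}$, $N\delta\ge\frac{24}{13}$ and $\delta\le\frac8{13}$, for $0<\zeta<1$ we get
$$\frac\Pi{2-h}=N\ell(1-2c+c\zeta)+N\delta\zeta-c(8c+2\delta)\zeta(2-\zeta)\ge0.16-1.03\zeta+2.4\zeta^2>0 .$$
So $\Psi(2)\ge0.48\,\delta$.

In all cases $\varepsilon:=H-2>0$, and therefore $\sigma_0>0$.

Let $\sigma_1>\sigma_0$ be the point where $h=2$. By (4.5), $\sigma_1\le S(2)\le2N$. So the coefficient of $\Psi$ in (4.6) is nonnegative for $h\ge2$. Integrating, we find for $0\le e\le\varepsilon$ that
$$2\Psi(2+e)^2\le N\Big(\varepsilon^2+\frac{\varepsilon^3}3-e^2-\frac{e^3}3\Big)\le\frac{NH}2(\varepsilon^2-e^2). \tag{4.7}$$
The first inequality and the three lower bounds on $\Psi$ give
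$$\varepsilon>0.79\ \ (N=1),\qquad\varepsilon>0.45\ \ (N=2),\qquad\varepsilon>\varepsilon_N:=\frac{5.2}{\sqrt N(3N+4)}\ \ (N\ge3). \tag{4.8}$$
The second inequality and $\log(\sigma_1/\sigma_0)=\int_0^\varepsilon de/\Psi(2+e)$ give
$$\sigma_0\le S(2)\,e^{-\pi/\sqrt{NH}}. \tag{4.9}$$
In particular, $d:=2N-\sigma_0>0$.

**Step 4: A barrier to the left of the maximum.** At $\sigma_0$ we have $j=1$, $P=1/H$ and $E=E_0:=N\varepsilon/H$. We claim that for a suitable $\lambda\in[0,1)$, the function $Z=E-E_0(1-\lambda\eta)$ satisfies
$$\dot Z<0\quad\text{at every }\sigma\le\sigma_0\text{ where }Z=0,\ 0\le j\le1\text{ and }P\le1/H. \tag{4.10}$$
At such a point $h\ge jH$, and therefore
$$D\ge D_0:=d+8-(16-2H)j=d-4+2\varepsilon+(12-2\varepsilon)\eta .$$

*Case $\varepsilon\ge2$.* Take $\lambda=0$. Then $D_0>0$ and $4P-1\le0$, so (4.10) follows from (4.4).

*Case $\varepsilon<2$ and $N\le2$.* We use $4P-1\le(2-\varepsilon)/H$ and $hE\ge N\varepsilon j^2$ to obtain
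$$\frac{4\dot Z}{E_0}\le-(1-\lambda)\eta D_0-jG_\lambda,\qquad G_\lambda:=D_0+\lambda(N\varepsilon j+4\eta)-\frac{8(2-\varepsilon)}{N\varepsilon}\eta .$$
The function $G_1$ is affine in $\eta\in[0,1]$, with endpoint values
$$d-4+(N+2)\varepsilon\qquad\text{and}\qquad d+12-\frac{8(2-\varepsilon)}{N\varepsilon}.$$
By (4.9), with $S(2)=N\ell$ and $H<4$, we have $d>1.82$ for $N=1$ and $d>3.2$ for $N=2$. By (4.8), both endpoint values are positive. Also, $D_0>0$ for $j\le\frac14$. Hence (4.10) holds for $\lambda$ close to $1$.

*Case $\varepsilon<2$ and $N\ge3$.* Take $\lambda=0$. When $E=E_0$, the first identity in (4.3) gives
$$4P-1\le\frac{N(2-\varepsilon)}{H(N+4\eta)} .$$
Let $d_N=2N(1-e^{-\pi/\sqrt{2N}})$, so that $d_N\ge d_3>4.336$. By (4.9) and the concavity of $1-e^{-z}$, we have $d\ge d_N\sqrt{2/H}\ge4d_N/(4+\varepsilon)$. In view of (4.4), it suffices to show that
$$F(\varepsilon,\eta):=\varepsilon(N+4\eta)\Big[\frac{4(d_N-4)}{4+\varepsilon}+\varepsilon+(12-2\varepsilon)\eta\Big]-8(2-\varepsilon)\eta(1-\eta)$$
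is positive for $0\le\eta\le1$. Since $F$ increases with $\varepsilon\in(0,2)$, we may use the lower bounds in (4.8).

- For $N=3$, $F(0.23,\eta)\ge0.37-5.7\eta+24\eta^2>0$.
- For $N=4$, $d_4>5.36$ and $F(0.16,\eta)\ge0.9-6.4\eta+22\eta^2>0$.
- For $N\ge5$, put $\nu=N^{-1/2}\le0.4473$. Then $\varepsilon_N\le0.1225$ and $N\varepsilon_N\ge1.368\nu$. The inequality $(1-e^{-z})/z\ge1-\frac z2+\frac{z^2}8$ on $(0,1]$ gives $\nu(d_N-4)\ge4.44-8.94\nu+2.74\nu^2$. Consequently,
$$\frac{4N\varepsilon_N(d_N-4)}{4+\varepsilon_N}\ge1.327\,(4.44-8.94\nu+2.74\nu^2)>4(1-\nu)^2,\qquad N\varepsilon_N(12-2\varepsilon_N)\ge16\nu .$$
Therefore $F(\varepsilon_N,\eta)>4(1-\nu)^2+16\nu\eta-16\eta(1-\eta)=4(1-\nu-2\eta)^2\ge0$.

This proves (4.10).

**Step 5: Conclusion.** At $\sigma_0$ we have $Z=0$, $\dot Z<0$ and $\dot j>0$. So there is a maximal interval $(\sigma_2,\sigma_0)$ on which $Z>0$ and $0<j<1$. On this interval $4\dot P=E\ge(1-\lambda)E_0>0$ and $0<P<1/H$. This forces $\sigma_2>0$.

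By (4.10), $Z(\sigma_2)\ne0$. Also $j(\sigma_2)\ne1$, since otherwise $4\dot j=hE>0$ at $\sigma_2$. Hence $j=P=0$ and $W=-E<0$ at $\sigma_2$.

Put $\Theta=2n+4-\sigma$, which is positive on $(0,\sigma_2]$. By (4.3),
$$4\dot W=\Theta E=\Theta\big(2j(4P-1)-W\big).$$
Where $P\le0$ we have $j(4P-1)\ge0$, and thus $4\dot W\ge-\Theta W$ and $E\ge-W$. It follows that the inequalities $W<0$, $E>0$ and $P<0$ persist on all of $(0,\sigma_2)$, and that $W\le-c\sigma^{-n/2-1}$ there for some $c>0$.

Then $Q'=P\le(W+n)/\Theta$ shows that $Q\to\infty$ as $\sigma\to0$. This contradicts (4.2). ∎

## 5 Collapse of the maximal solution

Throughout this section, $T=T_{max}<\infty$.

### 5.1 The final profile

**Lemma 5.1.** *Suppose that $h\le K_1$ on $(0,R]\times[0,T]$. Every sequence $r_k\to0$ has a subsequence along which $h(r_ky,T+r_k^2t)$ converges in $C^{2,1}_{loc}((0,\infty)\times(-\infty,0])$. For $t<0$ the limit has the form $H(y^2/|t|)$, where $H$ is a bounded nonnegative solution of (4.1) with $2\dot H+NH\ge0$.*

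*Proof.* Rescaled interior estimates give compactness. They also give $r_1>0$ and $K_2\ge NK_1$ such that $g\le K_2$ and $r^2|h_t|\le K_2$ on $(0,r_1]\times[T/2,T]$.

We now use the variables $x=\log(r/\sqrt{T-t})$, $\sigma=e^{2x}$ and $\tau=-\log(T-t)$. Then
$$\sigma h_\tau=h_{xx}-F(x,h,h_x)-\tfrac\mu ne^{-\tau}\sigma g,\qquad F(x,h,p):=-\big(N-2+h-\tfrac\sigma2\big)p-Nh(h-2).$$
For $x\le X(\tau):=\log r_1+\tau/2$, the pair $(h,h_x)$ stays in the convex set
$$\mathcal K=\{(h,p):\ 0\le h\le K_1,\ 0\le p+Nh\le K_2\}.$$

We first construct a weight. Let $\mathcal D=\partial_x+p\partial_h+F\partial_p$ and $\tilde g=p+Nh+N\sigma/2$. Then on $\mathbb R\times\mathcal K$,
$$\mathcal D\log\tilde g=2-h+\frac\sigma2-b,\qquad b:=\frac{N\sigma^2}{4\tilde g}.$$
Extend $b$ smoothly to $\mathbb R^3$ so that $\frac{N\sigma^2}{8K_2+2N\sigma}\le b\le\sigma$. Multiply the $(h,p)$-components of $\mathcal D$ by a compactly supported cutoff in $(h,p)$ that equals $1$ on $\mathcal K$. Let $\psi$ be the integral of $b$ along the resulting complete flow, with $\psi=0$ at $x=0$.

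Then $\mathcal D\psi=b$ on $\mathbb R\times\mathcal K$, and $\psi\ge c\sigma-C$. The positive weight $\varrho=e^{Nx-\psi}/\tilde g$ satisfies $\mathcal D\varrho=-F_p\varrho$ on $\mathbb R\times\mathcal K$. Following [21], define
$$L(x,h,p)=\int_0^p(p-q)\varrho(x,h,q)\,dq+\int_0^h(\varrho F)(x,k,0)\,dk .$$
Then $L_{pp}=\varrho$ and $L_h-L_{xp}-pL_{hp}=\varrho F$. The latter identity holds at $p=0$, and its $p$-derivative is the equation for $\varrho$. The explicit form of $\varrho$ gives
$$|L|+|L_p|+\varrho\sigma g^2\le C(1+|x|)e^{Nx-c\sigma}.$$

Hence $\mathcal L(\tau)=\int_{-\infty}^{X(\tau)}L(x,h,h_x)\,dx$ is bounded. We differentiate it and integrate by parts. There is no boundary term at $-\infty$, because the solution is classical for $t<T$ and so $h_\tau$ is bounded on compact $\tau$-intervals. The terms at $X(\tau)$ are $O(e^{-\tau})$. Thus
$$\mathcal L'=-\int\varrho\sigma h_\tau\big(h_\tau+\tfrac\mu ne^{-\tau}g\big)\,dx+O(e^{-\tau})\le-\frac12\int\varrho\sigma h_\tau^2\,dx+Ce^{-\tau}.$$
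So $\iint\varrho\sigma h_\tau^2\,dx\,d\tau<\infty$. Rescaling by $r_k$ is a translation in $\tau$, and therefore every limit is independent of $\tau$. ∎

*Proof of Proposition 1.5.* Apply Lemma 5.1 to a sequence $r_k$ that realizes the lower limit. The rescaled limit is continuous at $(y,t)=(1,0)$, so
$$\lim_{\sigma\to\infty}H(\sigma)=\lim_{k\to\infty} h(r_k,T).$$
If $H\equiv0$, then $h(r_k,\cdot)\to0$ uniformly on $[T-2r_k^2,T]$. Lemma 3.3 would then bound $\phi$ up to time $T$, which is impossible. So $H\not\equiv0$, and Lemma 4.1 applies. ∎

### 5.2 Growth of a vanishing seed

For a positive function $Q(\sigma)$ put $P=Q'$, $Y=Q-\sigma P$, $j=\sigma P/Q$ and
$$\mathcal R[Q]=n+Y-(2n+4)P-4\sigma P'+2j(4P-1).$$

**Lemma 5.2.** *There is a smooth positive increasing function $Q$ on $[0,\infty)$ such that $Q(0)<2n/N$, $\inf\mathcal R[Q]>0$, and $Q(\sigma)/\sigma$ decreases to a limit greater than $1/\ell$.*

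*Proof.* Take $Q=Q_0+P_1\sigma-Ab\xi$, where $\xi=\sigma/(\sigma+b)$ and
$$Q_0=\frac{2n}N,\qquad P_1=\frac1\ell,\qquad A=\frac{2(N+1)}{3N(N+4)},\qquad b=8+\frac{16}{N+2}.$$
Put $P_0=P_1-A=\frac{n^2}{2N(N+4)}$. Then $P=P_0+A\xi(2-\xi)$, and $Y=Q_0-Ab\xi^2>0$. In particular, $Q/\sigma$ decreases to $P_1$. Moreover,
$$\mathcal R[Q]=\big[n+Q_0-(2n+4)P_0\big]+2j(4P-1)-A\xi\big[b\xi+(2N+8)(2-\xi)+8(1-\xi)^2\big]. \tag{5.1}$$
The first bracket vanishes.

Since $b=2Q_0/P_0$, we have $j\ge\frac{\sigma P_0}{Q_0+\sigma P_0}=\frac{2\xi}{1+\xi}$. Also $\frac{4P_0-1}A=\frac32\big(N+3+\frac5{N+1}\big)$. We further use the elementary bounds
$$(1+\xi)(2-\xi)\le\tfrac94,\qquad(1+\xi)\big(b\xi+8(1-\xi)^2\big)\le8(1+\xi^3)+\tfrac{32}3\xi .$$
They give
$$\frac{(1+\xi)\mathcal R[Q]}{A\xi}\ge\frac{3N}2+\frac{30}{N+1}+16\xi(2-\xi)-8(1+\xi^3)-\frac{32}3\xi\ge\frac{3N}2+\frac{30}{N+1}-\frac{32}3>1 .$$

Now replace $(Q_0,P_1,A)$ by $(Q_0-\iota,P_1+\iota,A+2\iota)$ with a small $\iota>0$. The first bracket in (5.1) becomes $(2n+3)\iota$. The remainder of (5.1), divided by $\xi$, is continuous in $\xi\in[0,1]$ and in the parameters. It therefore stays positive. ∎

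*Proof of Proposition 1.6.* Let
$$\mathcal N[W]=W''-\frac{n-1}yW'+y^{1-n}WW'+\frac y2W'-\frac N2W .$$
The function $w_-(r^n,T+t)=t^{N/2}W(r/\sqrt t)$ is a subsolution wherever $\mathcal N[W]\ge\frac\mu ntyW'$.

Take $Q$ from Lemma 5.2, evaluated at $\sigma=y^2$, and put $V=y^n/Q$. Then
$$\mathcal N[V]=\frac{y^n\mathcal R[Q]}{Q^2},\qquad yV'\le nV .$$
Let $\chi$ be a smooth nonincreasing cutoff that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set $W=V+\kappa\chi$. For $y\le1$,
$$\mathcal N[W]=\mathcal N[V]+\kappa\Big(y^{1-n}V'-\frac N2\Big).$$
The last bracket tends to $n/Q(0)-N/2>0$ as $y\to0$. On compact subsets of $(0,2]$, $\mathcal N[V]$ has a positive lower bound. So for a small $\kappa=\kappa(n)>0$ we have $\mathcal N[W]\ge cy^n/Q^2$ for all $y>0$, with $c>0$.

Since $yW'\le ny^n/Q$ and $tQ\le C(t+r^2)$, the function $w_-$ is a subsolution for small $r$ and $t$. At time $T$ it equals $\ell_1r^N$ for some $\ell_1<\ell$.

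By hypothesis, $\overline w(r^n,T)>\ell_1r^N$ on some interval $(0,r_0]$. By continuity, $w_-\le\overline w$ at $r=r_0$ on some interval $[T,T+t_1]$. Hence $w_-\le w^\varepsilon$ on the parabolic boundary, for every $\varepsilon$ and with $r_0,t_1$ independent of $\varepsilon$.

Because $w^\varepsilon\ge\varepsilon M$, Lemma 2.1(b) gives $w_-\le w^\varepsilon$. Let first $\varepsilon\to0$ and then $r\to0$. This yields $\overline w(0,T+t)\ge\kappa t^{N/2}$ for $0<t\le t_1$. ∎

## 6 Collapse and non-collapse of the minimal solution

**Lemma 6.1.** *Let $T=T_{max}(u_0)<\infty$ and $\tilde u_0\succ u_0$. Then every solution $\tilde w$ with datum $\tilde u_0$ has $\tilde w(0,t)>0$ for some $t<T$.*

*Proof.* Let $w$ be a solution with datum $u_0$. Fix $t_1>0$ such that both solutions are classical on $[0,t_1]$. By Lemma 2.1(a) and the strong maximum principle, $\tilde w>w$ on $(0,R^n)\times(0,T]$, and $\tilde\phi>\phi$ on $[0,R/2]\times\{t_1\}$.

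So there are $\lambda>1$ and $\tau_0\in(0,T-t_1)$ such that, for $0\le\tau\le\tau_0$,
$$\lambda^2h(r,t+\tau)\le\tilde h(r,t) \tag{6.1}$$
holds on $(0,R/2]\times\{t_1\}$ and on $\{R/2\}\times[t_1,T]$. As $ww_s\ge0$, the function $\lambda^2w(\cdot,\cdot+\tau)$ is a subsolution. Thus (6.1) holds for all $r\le R/2$ and $t_1\le t<T-\tau$.

Apply Lemma 3.2 with $a=2/\lambda$. For $t\in I=[T-\tau_0,T-\tau_0/2]$ and small $r$, we may choose $\tau=t(r)-t$ in (6.1). This gives $r_1>0$ with
$$\tilde h\ge2\lambda\qquad\text{on }(0,r_1]\times I .$$

Suppose that $\tilde w(0,\cdot)=0$ on $[0,T)$. After decreasing $r_1$, (3.1) and interior estimates bound $\tilde h$ and $r\tilde h_r$ on $(0,r_1]\times I$. Integrate (1.7) over $t\in I$ and $x\in(-A,\log r_1)$. As $A\to\infty$, the integral of $N\tilde h(\tilde h-2)$ tends to infinity, whereas all other terms stay bounded. This is a contradiction. ∎

The next lemma uses a threshold argument in the spirit of [18].

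**Lemma 6.2.** *There is a smooth positive datum with $T_{max}<\infty$ whose minimal solution satisfies $\underline w(0,\cdot)\equiv0$, and $\underline w\le\mu s/n$ for all large $t$.*

*Proof.* Let $u_b$ be smooth, positive, nonconstant and radially nondecreasing, with mass $m$. Comparison with the steady state $\mu s/n$ shows that its classical solution $w^b$ is global. By the strong maximum principle and Hopf's lemma,
$$\phi^b<\mu/n\ \text{ on }[0,R)\qquad\text{and}\qquad\phi^b_r(R,t)>0\qquad\text{for }t>0. \tag{6.2}$$

Let $\varepsilon_0$ be given by Lemma 3.3 for $K_1=K$. Fix $\rho\le r_*$ with $\mu\rho^2/n\le\varepsilon_0/2$. For small $\varepsilon<\rho$, let $\zeta_\varepsilon\ge0$ be smooth and radially nonincreasing, with mass $m$ and support in $B_\varepsilon$. Consider the ordered family
$$u_{0,\lambda}=(1-\lambda)u_b+\lambda\zeta_\varepsilon,\qquad0\le\lambda\le\lambda_\varepsilon:=K\varepsilon^N/M<1,$$
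with classical solutions $w_\lambda$. Let $\Lambda$ be the set of all $\lambda$ with $T_{max}(u_{0,\lambda})>3\rho^2$. By continuous dependence, $\Lambda$ is relatively open, and it contains $0$. By Lemmas 3.1 and 2.2, $\lambda_\varepsilon\notin\Lambda$.

Let $\lambda\in\Lambda$. By (3.1), $h_\lambda<K$ on $(0,\rho]\times[0,2\rho^2]$. The supersolution (2.1), built from $w^b$, gives
$$0\le w_\lambda-w^b\le C\varepsilon^N\qquad\text{for }t\le2\rho^2,$$
with $C$ independent of $\varepsilon$ and $\lambda$. So $h_\lambda(\rho,\cdot)\le\varepsilon_0$ on $[0,2\rho^2]$ when $\varepsilon$ is small. Lemma 3.3 now bounds $\phi_\lambda$ for $t\in[\frac32\rho^2,2\rho^2]$, uniformly in $\varepsilon$ and $\lambda$.

By parabolic regularity for (1.6), $\phi_\lambda(\cdot,2\rho^2)\to\phi^b(\cdot,2\rho^2)$ in $C^1([0,R])$ as $\varepsilon\to0$, uniformly in $\lambda\in\Lambda$. In view of (6.2), we can fix $\varepsilon$ such that $\phi_\lambda(\cdot,2\rho^2)\le\mu/n$ for all $\lambda\in\Lambda$. This inequality persists for all later times. Hence these solutions are global, and by (3.1) they satisfy $h_\lambda<K$ on $(0,r_*]\times[0,\infty)$.

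Let $\lambda^*=\sup\{\lambda:[0,\lambda]\subset\Lambda\}$. Then $\lambda^*\notin\Lambda$, so $u_{0,\lambda^*}$ blows up. As $\lambda\nearrow\lambda^*$, the functions $w_\lambda$ increase to a solution with this datum, and this solution is minimal by Lemma 2.1(a). It inherits the bounds $h\le K$ for $r\le r_*$ and $\phi\le\mu/n$ for $t\ge2\rho^2$. ∎

## 7 The rate of absorption

**Lemma 7.1.** *Every solution with $\theta\not\equiv0$ satisfies (1.5).*

*Proof.* The function $M-y(t)(R^n-s)$ solves the differential equation in (1.3) if
$$y'=-\mu y+ny^2 .$$
If $0<y(t_1)\le\mu/(2n)$, then this function stays above $M/2$ for $t\ge t_1$, and $e^{\mu t}y(t)$ has a positive finite limit.

By (F3), $w\to M$ uniformly as $t\to\infty$. Boundary regularity then gives $w_s\to0$ uniformly on $[R^n/2,R^n]$. Together with the strong maximum principle and Hopf's lemma, this yields a time $t_1$ with $\theta(t_1)>0$ and a number $y_1>0$ such that
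$$y_1(R^n-s)\le M-w(s,t_1)\le\frac\mu{2n}(R^n-s).$$
By Lemma 2.1(b), $w$ stays between the two corresponding affine solutions. Letting $s\searrow0$ gives (1.5). ∎

## 8 Proofs of the theorems

*Proof of Theorem 1.2.* Lemma 2.2 gives the maximal solution and the statements for $t<T_{max}$. Lemma 7.1 gives (1.5).

Let $T=T_{max}<\infty$. If $h$ is bounded on $(0,R]\times[0,T]$, then Propositions 1.5 and 1.6, together with (F2), show that $\overline\theta(t)>0$ for all $t>T$.

Otherwise there are $r_k\to0$ and $t_k\le T$ with $h(r_k,t_k)\ge K$. By Lemma 3.1, every solution then has $\theta(t_k+r_k^2)>0$ for large $k$. Again (F2) gives the claim. ∎

*Proof of Theorem 1.3.* Parts (i) and (ii) are Lemmas 3.1 and 6.1.

(iii) Suppose $\underline w(0,t_0)>0$, and choose $r\le r_*$ with $\underline w(0,t_0)>Kr^N$. Let $u_{0k}\to u_0$ uniformly. Every subsequential limit of the corresponding minimal solutions $\underline w_k$ is a solution with datum $u_0$, and so it dominates $\underline w$. Thus $\underline w_k(r^n,t_0)\ge Kr^N$ for large $k$. Lemma 3.1 now proves openness.

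By Lemma 2.2, data with $\underline\theta\not\equiv0$ blow up. Conversely, let $u_0$ blow up, and let $u_1\succ u_0$ be a narrow bump of mass $m$. By (ii), the minimal solution with datum $(1-\varepsilon)u_0+\varepsilon u_1$ forms a Dirac mass for every $\varepsilon\in(0,1)$. This proves density.

(iv) Let $\lambda<\lambda'$, and denote the extremal solutions by $\underline w_\lambda$ and $\overline w_\lambda$. By Lemmas 2.1(a) and 2.2, $\overline w_\lambda\le\underline w_{\lambda'}$ before $T_{max}(u_0^\lambda)$. If this time is finite, then $\underline w_{\lambda'}$ already has a Dirac mass before it, by (ii). So (F2) and Lemma 2.1(b) extend the inequality to all times.

Put $J(w)=\int_0^\infty\int_0^{R^n}e^{-t}w\,ds\,dt$. The open intervals $(J(\underline w_\lambda),J(\overline w_\lambda))$ are then pairwise disjoint, so all but countably many are empty. For the corresponding $\lambda$ we have $\underline w_\lambda=\overline w_\lambda$, and Theorem 1.2 applies to the unique solution. ∎

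*Proof of Theorem 1.4.* Take the datum from Lemma 6.2. By Theorem 1.2, $\overline\theta(t)\to m$, and $\|\overline u(t)-m\delta_0\|=2(m-\overline\theta(t))\to0$. ∎
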